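\documentclass[letterpaper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Competition Complexity of Prophet Inequalities\\ via Markov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many independent copies of a prophet inequality instance does an online algorithm need in order to collect a $1-\eps$ fraction of what the prophet collects on one copy? Brustle, Correa, D\"utting, Ezra, Feldman, and Verdugo proved that the answer is $\Theta(\log\log(1/\eps))$, and that one threshold per copy suffices.

We give a short, self-contained proof of both bounds. Each follows a single number, the distance from the algorithm's expected reward to a fixed target. By Markov's inequality, one more copy reduces this distance to about its square root. For a distribution with a Pareto tail, one more value can at best reduce it to its cube root. The proof uses no quantiles, no stochastic dominance, and no auxiliary optimization problem. A separate example sharpens the answer to $\log_2\log_2(1/\eps)+O(1)$.
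\end{abstract}

\section{Introduction}

An online algorithm can often make up for not knowing the future if it is given more opportunities than its offline rival. Resource augmentation measures how many more it needs. For prophet inequalities, remarkably few are enough.

In the single-choice prophet inequality, independent values with known distributions are revealed in sequence, and an algorithm may keep one of them, deciding on each as it appears. The algorithm can secure half of the expected maximum \cite{KS77}, even with a fixed threshold \cite{SC84}, and in general no more. Brustle et al.~\cite{BCDEFV24} showed that the loss falls doubly exponentially when the algorithm, but not the prophet, is offered further copies of the instance. The purpose of this paper is to derive their theorem from the textbook analysis of one threshold and Markov's inequality.

\subsection{The Model}

The algorithm is shown $k$ independent copies of the instance, called \emph{blocks}, one after another, and keeps at most one value in total. A \emph{block threshold algorithm} commits to one threshold for each block. The \emph{$(1-\eps)$-competition complexity} is the number of blocks needed, in the worst case, to earn a $1-\eps$ fraction of the expected maximum of one block.

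\subsection{Our Contribution}

We give a new proof of the main theorem of \cite{BCDEFV24}, including the lower bound, which that paper takes from \cite{BCDV24}.

\medskip
\noindent{\bf Main Result (Theorem~\ref{thm:main}):} Block threshold algorithms have $(1-\eps)$-competition complexity $\Theta(\log\log(1/\eps))$.
\medskip

The upper bound holds for all distributions, with or without point masses. Its thresholds are deterministic and are computed from just two expectations. The lower bound holds against every online algorithm, already for two i.i.d.\ values.

\subsection{Our Techniques}

Let $M$ be the maximum of a block. We aim at the target $T=(1-\eps)\EE[M]$, and we measure an algorithm's \emph{deficit}, the amount by which its expected reward falls short of $T$, in units of $s=\EE[(M-T)^+]$. This unit has two properties. A block with threshold $T$ earns about one unit of surplus, and $M$ lies $t$ units below $T$ with probability at most $1/t$. As a result, one more block turns a deficit of $g\ge1$ into at most
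\[
\min\{g-1,\;2\sqrt g\,\}.
\]
With no blocks the deficit is at most $1/\eps$. Square roots bring it down to $8$ in $\lceil\log_2\log_2(1/\eps)\rceil$ steps, and eight more steps bring it to zero. For the lower bound we take a distribution for which Markov's inequality is not far from tight. The deficit then cannot shrink faster than by repeated cube roots.

The earlier upper bounds \cite{BCDEFV24,EG24} place thresholds at quantiles of $M$ and compare the distribution of the reward with that of $M$ at every level, with cases according to the position of the level among the thresholds. Point masses need separate care there. We replace all of this by one inequality between expectations. Those proofs do yield a by-product that ours does not, namely approximate stochastic dominance, which is not part of the statement of the theorem. The larger saving is in the lower bound. The proof in \cite{BCDV24} solves an infinite-dimensional nonlinear optimization problem, whereas ours is a one-line recursion for an explicit distribution.

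\subsection{Extensions}

The proof is unaffected if each block arrives in its own order, and the lower bound holds for every block length $n\ge2$. One further example, not needed for the main result, shows that our algorithm wastes only a constant number of blocks.

\medskip
\noindent{\bf Additional Result (Proposition~\ref{prop:sharp}):} The $(1-\eps)$-competition complexity is $\log_2\log_2(1/\eps)+O(1)$, both for block threshold algorithms and for arbitrary online algorithms.

\subsection{Related Work}

Competition complexity goes back to the auction theorem of Bulow and Klemperer \cite{BK96}. Brustle, Correa, D\"utting, and Verdugo \cite{BCDV24} obtained the bound $\Theta(\log\log(1/\eps))$ for i.i.d.\ prophet inequalities, and \cite{BCDEFV24} extended it to non-identical distributions. The simplest earlier proof of the upper bound that we know is due to Ezra and Garbuz \cite{EG24}. They use a constant quantile for two blocks and then repeatedly square the quantile. Their result needs only pairwise independence within a block. It has the same leading constant as ours, and they show that this constant is optimal for approximate stochastic dominance. Proposition~\ref{prop:sharp} shows that it is optimal for expectations too.

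Several of our ingredients have precedents. Lemma~\ref{lem:block} is the standard split of the reward into threshold and surplus \cite{SC84,KW12}. The threshold $T$ and the step from $g$ to $g-1$ are, in other language, the argument of \cite[Appendix~A]{BCDEFV24} that one deterministic threshold needs at most $\lceil1/\eps\rceil$ blocks.

The closest precedent for the rest is the work of Azar and Biran \cite{AB26} on cost minimization. They obtain a constant competitive ratio with thresholds that are doubly exponentially growing multiples of the prophet's expected cost. Our square-root step is the analogue of this rule for the cost $(T-M)^+$. To reach ratio $1+\eps$, however, they invoke the theorem of \cite{BCDEFV24}. What we add is the choice of unit, which lets the surplus of eight blocks repay the whole constant-factor loss. Azar and Biran also prove doubly logarithmic lower bounds for costs by analyzing the optimal stopping rule on heavy-tailed i.i.d.\ distributions, which were known to be hard for minimization \cite{LM22}. Lemma~\ref{lem:lower} is a short version of that idea for rewards.

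\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the standard bound for one block. Section~\ref{sec:main} proves the theorem. Section~\ref{sec:ext} gives the extensions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The Prophet Inequality Problem.}
An instance is a list $F_1,\dots,F_n$ of distributions on $[0,\infty)$. A block consists of independent values $v_1\sim F_1,\dots,v_n\sim F_n$, revealed in this order. We write $M=\max_i v_i$, $\mu=\EE[M]$, and $x^+=\max\{x,0\}$. An online algorithm on $k$ blocks knows the instance and sees $k$ independent blocks in turn. Its reward is the one value it accepts, or $0$ if it accepts none.

\paragraph{Block Threshold Algorithms.}
Such an algorithm fixes numbers $\tau_1,\dots,\tau_k$ and stops at the first value that exceeds the threshold of its block. The model of \cite{BCDEFV24} also permits any randomized treatment of ties. Our upper bound does not need this freedom, and our lower bounds allow it. A negative threshold accepts the first value of its block, so it is the same as threshold $0$ with ties accepted.

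\begin{definition}[Competition complexity]
The $(1-\eps)$-competition complexity of a class of algorithms is the least positive integer $k(\eps)$ with the following property. For every instance, of any length $n$, and every $k\ge k(\eps)$, some algorithm in the class has expected reward at least $(1-\eps)\mu$ on $k$ blocks.
\end{definition}

\paragraph{Adding One Block.}
We build algorithms backwards, by placing a new block in front of the existing ones.

\begin{lemma}\label{lem:block}
Let $\tau\in\mathbb R$ and $q=\Pr[M\le\tau]$. If a block with threshold $\tau$ is placed in front of an algorithm with expected reward $W$, the new expected reward is at least
\[
(1-q)\,\tau+q\,\EE[(M-\tau)^+]+q\,W.
\]
\end{lemma}

\begin{proof}
With probability $q$ the new block is passed, and the later blocks, being independent of it, contribute $qW$. With probability $1-q$ a value of the new block is accepted, and we count it as $\tau$ plus a surplus. The value $v_i$ is reached with probability at least $q$, independently of $v_i$. Hence the expected surplus is at least $q\sum_i\EE[(v_i-\tau)^+]\ge q\,\EE[(M-\tau)^+]$.
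\end{proof}

If $\mu=0$, every algorithm meets the benchmark. If $\mu=\infty$, then by Lemma~\ref{lem:block} any threshold with $q>0$ earns infinite expected reward on one block. We therefore assume $0<\mu<\infty$.

\section{Block Threshold Algorithms}\label{sec:main}

This section proves the following form of \cite[Theorem~1]{BCDEFV24}.

\begin{theorem}\label{thm:main}
The $(1-\eps)$-competition complexity $k(\eps)$ of block threshold algorithms is $\Theta(\log\log(1/\eps))$. Explicitly, for every $\eps\in(0,1/5)$,
\[
\log_9\log_5(1/\eps)\;<\;k(\eps)\;\le\;\lceil\log_2\log_2(1/\eps)\rceil+8.
\]
\end{theorem}

Since $k(\eps)$ is non-increasing, it is bounded by a constant for larger $\eps$, so we fix $\eps\in(0,1/5)$. Section~\ref{sec:upper} shows how much one block can always gain, Section~\ref{sec:lower} gives an instance on which it cannot gain much more, and Section~\ref{sec:together} concludes.

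\subsection{Shrinking the Deficit via Markov's Inequality}\label{sec:upper}

Let $T=(1-\eps)\mu$ and $s=\EE[(M-T)^+]$. Since $s-\EE[(T-M)^+]=\mu-T=\eps\mu$, we have
\begin{equation}\label{eq:unit}
s\ge\eps\mu>0\qquad\text{and}\qquad \EE[(T-M)^+]\le s.
\end{equation}
We say that an algorithm has \emph{deficit at most $g$} if its expected reward is at least $T-gs$.

\begin{lemma}\label{lem:upper}
Let $g\ge1$, and take an algorithm with deficit at most $g$. Placing one block in front of it gives deficit at most $g-1$ if the new threshold is $T$, and at most $2\sqrt g$ if the new threshold is $T-\sqrt g\,s$.
\end{lemma}

\begin{proof}
Consider the threshold $\tau=T-ts$ with $t\ge0$, and let $q=\Pr[M\le\tau]$. As $\tau\le T$, we have $\EE[(M-\tau)^+]\ge s$. By Lemma~\ref{lem:block}, the new expected reward is at least
\[
(1-q)(T-ts)+qs+q(T-gs)\;\ge\;T-\big(t+q(g-1)\big)s.
\]
So the new deficit is at most $t+q(g-1)$. For $t=0$ this is at most $g-1$. For $t=\sqrt g$, Markov's inequality and \eqref{eq:unit} give $q=\Pr[T-M\ge ts]\le1/t$, and so it is at most $t+g/t=2\sqrt g$.
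\end{proof}

\subsection{Lower Bound via a Pareto Tail}\label{sec:lower}

Let $H=1/\eps$, and let $Y\ge1$ be a random variable with $\Pr[Y\ge y]=y^{-2/3}$ for all $y\ge1$. Consider the instance with $n=2$ in which both values are distributed as $(H-Y)^+$.

\begin{lemma}\label{lem:lower}
On this instance, if an online algorithm on $k$ blocks has expected reward at least $(1-\eps)\mu$, then $k>\log_9\log_5(1/\eps)$.
\end{lemma}

\begin{proof}
The minimum of two independent copies of $Y$ has mean $1+\int_1^\infty y^{-4/3}\,dy=4$. Hence $\mu\ge H-4$, and $(1-\eps)\mu>H-5$ because $\eps H=1$.

Write $H-D_m$ for the optimal expected reward of an online algorithm on $m$ values. Then $D_0=H$, and $1\le D_m\le H$ because all rewards lie in $[0,H-1]$. With $m+1$ values, it is optimal to take the larger of the first value and the continuation reward $H-D_m$. Therefore
\[
D_{m+1}=\EE[\min\{Y,D_m\}]\;\ge\;D_m\Pr[Y\ge D_m]\;=\;D_m^{1/3}.
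\]
The $k$ blocks contain $2k$ values, and $D_{2k}\ge H^{1/9^k}$. An expected reward above $H-5$ thus forces $H^{1/9^k}<5$, that is, $9^k>\log_5H$.
\end{proof}

\subsection{Putting it All Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, let $k=r+8$ for any integer $r\ge\log_2\log_2(1/\eps)$. Put $g_j=4\cdot2^{2^j}$, so that $2\sqrt{g_j}=g_{j-1}$ and $g_0=8$. The algorithm on zero blocks earns $0$, so by \eqref{eq:unit} it has deficit at most $T/s\le1/\eps\le g_r$. Now add blocks in front of it using Lemma~\ref{lem:upper}. The second option, used $r$ times, takes the bound on the deficit from $g_r$ to $g_0=8$. The first option, used eight times, takes it to $0$. The result is a block threshold algorithm on $k$ blocks with expected reward at least $T=(1-\eps)\mu$.
\end{proof}

In order of arrival, the thresholds are $T$ for the first eight blocks, followed by $T-4s$, $T-8s$, $T-32s$, and in general $\tau_{8+j}=T-2^{1+2^{j-1}}s$.

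\section{Extensions}\label{sec:ext}

\paragraph{Other Orders and Block Lengths.}
Reordering a block does not change $M$, so Lemma~\ref{lem:block}, and with it the upper bound, holds when each block has its own arrival order. Lemma~\ref{lem:lower} holds for $n$ i.i.d.\ values, for any $n\ge2$, if we take $\Pr[Y\ge y]=y^{-a}$ with $a=4/(3n)$. Indeed, the minimum of $n$ copies of $Y$ still has mean $4$, and the recursion becomes $D_{m+1}\ge D_m^{1-a}$. Bernoulli's inequality gives $(1-a)^{n}\ge(1-an/2)^2=1/9$, so again $D_{nk}\ge H^{1/9^k}$.

\paragraph{The Leading Constant.}
With non-identical distributions, the cube root per value in Lemma~\ref{lem:lower} can be replaced by roughly a square root per block. We use two-point distributions that arrive in increasing order of value, a shape of instance that also appears in \cite{BCDEFV24}.

\begin{proposition}\label{prop:sharp}
For every $\eps\in(0,1/5)$, the $(1-\eps)$-competition complexity of the class of all online algorithms is greater than $\log_2\log_2(1/\eps)-2$. Hence the upper bound in Theorem~\ref{thm:main} is optimal up to an additive constant.
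\end{proposition}

\begin{proof}
Let $1\le k\le\log_2\log_2(1/\eps)-2$. We show that $k$ blocks do not suffice. Define $c_0=0$, $c_1=2$, and $c_{j+1}=2^jc_j^2$ for $1\le j\le k$, and set $H=c_{k+1}$. By induction, $c_j=2^{3\cdot2^{j-1}-j-1}$ for $j\ge1$, so $H\le2^{2^{k+2}}\le1/\eps$. Let $p_0=1$, $p_{k+1}=0$, and $p_j=c_j/c_{j+1}=1/(2^jc_j)$ for $1\le j\le k$. This sequence is decreasing.

A block consists of independent values $u_k,u_{k-1},\dots,u_0$, arriving in this order, where $u_j=0$ with probability $p_{j+1}/p_j$ and $u_j=H-c_j$ otherwise. In particular $u_k\neq0$, and
\[
\Pr[u_{j-1}=\dots=u_0=0]=p_j\qquad\text{for }1\le j\le k.
\]
The maximum is $H-c_J$, where $J$ is the least index with $u_J\ne0$. Thus
\[
H-\mu=\EE[c_J]\le\sum_{j=1}^kc_jp_j=\sum_{j=1}^k2^{-j}<1,
\]
and $(1-\eps)\mu>H-2$ because $\eps H\le1$.

We claim that, for $j=k+1,k,\dots,1$, no online algorithm on $k+1-j$ blocks has expected reward above $H-c_j$. For $j=k+1$ there are no blocks and this is clear. For $j\le k$, consider the first block. Each of $u_k,\dots,u_j$ is at most $H-c_j$. Suppose the algorithm rejects them all. With probability $p_j$ the rest of the block is zero, and then the conditional expected reward is at most $H-c_{j+1}$ by induction. Otherwise the reward is at most $H$. So rejecting is worth at most $H-p_jc_{j+1}=H-c_j$, which proves the claim. For $j=1$ it says that $k$ blocks yield at most $H-2<(1-\eps)\mu$.
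\end{proof}

\end{document}
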